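\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
Exact multiplicity of positive radial solutions to the super-critical
Brezis-Nirenberg problem in a ball and in an annulus
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
The bifurcation diagram of the Brezis-Nirenberg problem in a three-dimensional ball is determined for every super-critical exponent. Every degenerate positive solution is a quadratic turning point, the Morse index increases by one at each turn, and the turning values are nested around the singular value. This gives the exact number of positive solutions for every radius. If this number is $n<\infty$ and $\lambda$ is below the first eigenvalue, then the annulus obtained by removing a small concentric ball has exactly $2n+1$ positive radial solutions. The same results are proved in dimensions $4\le N\le10$ for all large exponents.

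\section{Introduction}

This paper is concerned with positive radial solutions of $\Delta v+\lambda v+v^p=0$ under the Dirichlet condition, where $\lambda>0$, $N\ge3$ and $p>(N+2)/(N-2)$. In the annulus $\{x\in\mathbb R^N:a<|x|<b\}$ the problem reads
\begin{equation}\label{A}
\left\{\begin{array}{l}
u''+\dfrac{N-1}{r}u'+\lambda u+u^p=0,\quad r\in(a,b),\\[2ex]
u(a)=u(b)=0,
\end{array}\right.
\end{equation}
and in the ball $B(b)=\{x\in\mathbb R^N:|x|<b\}$ it reads
\begin{equation}\label{B}
\left\{\begin{array}{l}
u''+\dfrac{N-1}{r}u'+\lambda u+u^p=0,\quad r\in(0,b),\\[2ex]
u'(0)=u(b)=0.
\end{array}\right.
\end{equation}
By Gidas, Ni and Nirenberg \cite{GNN}, problem \eqref{B} describes all positive classical solutions in the ball.

Put $f(u)=\lambda u+|u|^{p-1}u$, and let $u(r;\alpha)$ solve
\begin{equation}\label{IVP}
u''+\frac{N-1}{r}u'+f(u)=0,\quad u(0)=\alpha,\quad u'(0)=0.
\end{equation}
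For $\alpha>0$ it has a first zero $z(\alpha)$, and the positive solutions of \eqref{B} correspond to the roots of $z(\alpha)=b$. We set $b_0=\sqrt{\lambda_1(B(1))/\lambda}$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. Then $z<b_0$ and $z(0^+)=b_0$; see Lemma A.1.

After the work of Brezis and Nirenberg \cite{BN} on the critical exponent, Budd and Norbury \cite{BuN} found that $z$ oscillates when $N=3$ and $p>5$; see also Budd \cite{Bu}. The next theorem combines results of Merle and Peletier \cite{MP}, Miyamoto and Naito \cite{MN}, Dolbeault and Flores \cite{DF}, and Guo and Wei \cite{GW}. They are collected in this form in \cite[Theorem C and Section 3]{STW}.

\medskip

\noindent{\bf Theorem A.}
{\it Let $N\ge3$ and $p>(N+2)/(N-2)$. The equation in \eqref{IVP} has exactly one solution $u_*$ with $u_*(r)\to\infty$ as $r\to0$. It has a first zero $r_*$, and $z(\alpha)\to r_*$ as $\alpha\to\infty$. If $p$ is less than the Joseph-Lundgren exponent, which is always so for $N\le10$, then the number of positive solutions of \eqref{B} tends to infinity as $b\to r_*$.}

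\medskip

For the annulus, the following lower bounds were derived by a method of Ni and Nussbaum \cite{NN}. Annuli with a small hole were studied earlier by Budd and Peletier \cite{BP}.

\medskip

\noindent{\bf Theorem B (Shioji, Tanaka and Watanabe \cite[Theorems 1.4 and 1.7]{STW}).}
{\it Let $N\ge3$ and $p>(N+2)/(N-2)$. If \eqref{B} has a positive solution, then \eqref{A} has at least three for small $a$. If $p$ is less than the Joseph-Lundgren exponent, $k\in\mathbb N$, and $b$ is close enough to $r_*$, then \eqref{A} has at least $k$ positive solutions for small $a$.}

\medskip

These theorems do not bound the number of solutions from above, and they allow the graph of $z$ to have extra turns or overlapping turning values. Exact diagrams with infinitely many turns are known for the nonlinearities $\lambda e^u$ and $\lambda(1+u)^p$, by Joseph and Lundgren \cite{JL}, Nagasaki and Suzuki \cite{NS} and Korman \cite{K}. There a scaling invariance reduces the whole diagram to one orbit of a planar system. Problem \eqref{B} has no such reduction. Its diagram has been explored numerically \cite{BuN,KS}, but to our knowledge it has not been determined for any super-critical $p$ below the Joseph-Lundgren exponent.

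We assume that
\begin{equation}\label{H}\tag{H}
N=3\ \text{ and }\ p>5,\qquad\text{or}\qquad 4\le N\le10\ \text{ and }\ p\ge p_N,
\end{equation}
where $p_N>5$ is a constant depending only on $N$, given by Lemma \ref{largep}. Our first theorem describes the whole graph of $z$.

\begin{theorem}\label{ball}
Assume \eqref{H}. The critical points of $z$ form a sequence $0<\alpha_1<\alpha_2<\cdots\to\infty$, and $(-1)^{k+1}z''(\alpha_k)>0$ for every $k$. The values $b_k=z(\alpha_k)$ converge to $r_*$ and satisfy
\[
b_1<b_3<b_5<\cdots<r_*<\cdots<b_4<b_2<b_0.
\]
For $\alpha_{k-1}<\alpha\le\alpha_k$, where $\alpha_0=0$, the solution $u(\cdot;\alpha)$ has Morse index $k$ in $H^1_0(B(z(\alpha)))$. It is degenerate only if $\alpha=\alpha_k$.
\end{theorem}

\begin{corollary}\label{count}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $b<b_1$ or $b\ge b_0$, then \eqref{B} has no positive solution.
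\item[(ii)] Let $k\ge1$. If $b=b_k$, or if $b$ lies strictly between $b_{k-1}$ and $b_{k+1}$, then \eqref{B} has exactly $k$ positive solutions. Ordered by their maxima, they have Morse indices $1,2,\dots,k$.
\item[(iii)] If $b=r_*$, then \eqref{B} has exactly one positive solution of each Morse index $k\ge1$ and no others. All of them are nondegenerate.
\end{enumerate}
\end{corollary}

By scaling, the numbers $\lambda b_k^2$ do not depend on $\lambda$. They are the turning values of the parameter for the problem in the unit ball.

Our second theorem replaces the lower bounds of Theorem B by an exact count.

\begin{theorem}\label{annulus}
Assume \eqref{H}, $0<b<b_0$ and $b\ne r_*$. Let $n\ge0$ be the number of positive solutions of \eqref{B}. Then there is $a_0\in(0,b)$ such that \eqref{A} has exactly $2n+1$ positive solutions for every $a\in(0,a_0)$.
\end{theorem}

The turning values $b=b_k$ are included. Both theorems rest on the following inequality, in which $u_\alpha=\partial u/\partial\alpha$.

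\begin{theorem}\label{cubic}
Assume \eqref{H}. If $z'(\alpha)=0$, then
\[
\int_0^{z(\alpha)}r^{N-1}u(r;\alpha)^{p-2}u_\alpha(r;\alpha)^3\,dr>0.
\]
\end{theorem}

It is classical that this integral decides the direction of a turn; see Crandall and Rabinowitz \cite{CR}, and Ouyang and Shi \cite{OS}, who treat problems in which $u_\alpha$ has one sign. Here $u_\alpha$ changes sign arbitrarily many times. We write it as a combination of $\partial u/\partial\lambda$ and of $ru'+2u/(p-1)$, a function familiar from uniqueness proofs such as Kwong's \cite{Kw}. The main observation is that $-\partial(\log u)/\partial\lambda$ is positive and increasing in $r$, although it solves an oscillatory equation.

\begin{remark}
We do not compute $p_N$. The case $N\ge4$ with smaller $p$, and the exact count for \eqref{A} when $a$ is not small, are not settled here.
\end{remark}

Section 2 contains the proof of Theorem \ref{cubic}. Theorem \ref{ball} and Corollary \ref{count} are deduced in Section 3, and Theorem \ref{annulus} in Section 4. Three standard facts are proved in the Appendix.

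\section{Proof of Theorem \ref{cubic}}

Fix $\alpha>0$ with $z'(\alpha)=0$, and write $u=u(\cdot;\alpha)$ and $b=z(\alpha)$. Then $u_\alpha(b)=0$, and $u'<0$ on $(0,b]$. We put
\[
m=\frac2{p-1},\qquad \gamma=N-2-2m>0,
\]
so that $pm=2+m$. On $[0,b)$ we define
\[
g=r^{N-1}u^2,\quad V=(p-1)u^{p-1},\quad K=r^2V,\quad
\theta=-\frac{ru'}{u},\quad W=\frac{\alpha u_\alpha}{u}.
\]
A dot denotes $r\,d/dr$. The equation gives
\begin{equation}\label{sys}
\dot\theta=\theta^2-(N-2)\theta+r^2u^{p-1}+\lambda r^2,\qquad
\dot K=(2-(p-1)\theta)K.
\end{equation}
Since $-r^{N-1}u'=\int_0^rs^{N-1}f(u)\,ds$ and $u$ decreases, we also have
\begin{equation}\label{low}
\theta\ge\frac{\lambda r^2}{N},\qquad
\Bigl(\frac1V\Bigr)'=-\frac{u'}{u^p}\ge\int_0^r\Bigl(\frac sr\Bigr)^{N-1}\Bigl(\frac{u(s)}{u(r)}\Bigr)^pds.
\end{equation}

Let $\mathcal L\varphi=g^{-1}(g\varphi')'$. Then $(\Delta+f'(u))(u\varphi)=u(\mathcal L+V)\varphi$ for radial $\varphi$. The operator $\Delta+f'(u)$ maps $u_\alpha$ to $0$ and $ru'+mu$ to $-2\lambda u$. Hence $W$ and
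\begin{equation}\label{X}
X:=\frac{mW+\theta-m}{2\lambda}
\end{equation}
satisfy
\begin{equation}\label{WX}
\mathcal LW+VW=0,\qquad \mathcal LX+VX=1,
\end{equation}
with $W(0)=1$ and $W'(0)=X(0)=X'(0)=0$. In particular $X=-\partial(\log u)/\partial\lambda$.

The first lemma is in the spirit of the comparison with the critical bubble due to Atkinson and Peletier \cite{AP}.

\begin{lemma}\label{Kbound}
On $[0,b)$ we have $K\le\kappa:=2N(N-m)/(N+2)$.
\end{lemma}

\begin{proof}
Let $\omega=Np/(N+2)$. Since $p$ is super-critical, $2\omega m<N$ and $2\omega>p+1$. Define the locally Lipschitz function
\[
E=\bar\theta(N-\omega\bar\theta)-r^2u^{p-1},\qquad \bar\theta=\min\{\theta,m\}.
\]
By \eqref{sys}, $\dot E\ge0$ almost everywhere on $\{\theta\ge m\}$. On $\{\theta<m\}$, \eqref{sys} gives
\[
\dot E+\bigl[N-2-(2\omega-p+1)\theta\bigr]E
=(N-2\omega\theta)\lambda r^2+\omega(2\omega-p-1)\theta^3\ge0.
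\]
Thus $\dot E+qE\ge0$ almost everywhere, where $q$ is locally bounded and $q\to N-2$ as $r\to0$. The function $E\exp\int_{b/2}^r q(s)\,ds/s$ is nondecreasing and tends to $0$ as $r\to0$. Hence $E\ge0$, and $K\le(p-1)m(N-\omega m)=\kappa$.
\end{proof}

\begin{lemma}\label{Xbound}
Let $\delta=(2-m)/(N+2)$. Then $X'\ge\delta r/N$ and $X\ge\delta r^2/(2N)$ on $[0,b)$.
\end{lemma}

\begin{proof}
Let $X_1$ solve $\mathcal LX_1=1$ with $X_1(0)=X_1'(0)=0$, so that
\[
X_1'(r)=\int_0^r\Bigl(\frac sr\Bigr)^{N-1}\Bigl(\frac{u(s)}{u(r)}\Bigr)^2ds.
\]
Young's inequality $t^2\le1-\frac2p+\frac2pt^p$ and \eqref{low} yield
\[
\frac rN\le X_1'\le\Bigl(1-\frac2p\Bigr)\frac rN+\frac2p\Bigl(\frac1V\Bigr)'.
\]
Integrating and using Lemma \ref{Kbound}, we get
\[
VX_1\le\Bigl(1-\frac2p\Bigr)\frac{\kappa}{2N}+\frac2p=1-\delta.
\]
By \eqref{WX}, $X>0$ for small $r>0$. On any interval $(0,R)$ where $X>0$ we have $\mathcal LX\le1$, and so $X\le X_1$. There $\mathcal LX=1-VX\ge\delta$, which implies $X'\ge\delta X_1'\ge\delta r/N$. Therefore $X$ cannot return to zero, and the lemma follows.
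\end{proof}

Since $u$ and $u_\alpha$ have simple zeros at $b$, the function $W$ belongs to $C^1[0,b]$. As $r\to b$ we have $g=O((b-r)^2)$, $X=O((b-r)^{-1})$ and $X'=O((b-r)^{-2})$. It follows that
\begin{equation}\label{flux}
g(r)W'(r)=\int_r^bgVW\,ds.
\end{equation}
Taking $r=0$, we see that $W$ changes sign. Let $\rho$ be its largest zero in $(0,b)$. By \eqref{flux}, $WW'>0$ on $(\rho,b)$, and $|gW'|$ decreases to $0$ there. We set
\begin{align*}
Q_1&=\int_0^\rho g\,(pVX-1)W^2\,dr,\\
Q_2&=\int_\rho^bg\bigl[(p-1)XW'^2+(p+1)X'WW'\bigr]dr.
\end{align*}
Lemma \ref{Xbound} shows that $Q_2>0$.

\begin{lemma}\label{identity}
The following identities hold:
\begin{align}
pm\int_0^\rho gVW^3\,dr&=\rho\, g(\rho)W'(\rho)^2+2\lambda Q_1,\label{id1}\\
pm\int_0^bgVW^3\,dr&=2\lambda(Q_1+Q_2).\label{id2}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{WX}, $\dot g=(N-1-2\theta)g$ and $\dot V=-(p-1)\theta V$, we obtain
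\begin{align*}
\bigl(rg(W'^2+VW^2)\bigr)'&=(2-N+2\theta)gW'^2+(N-(p+1)\theta)gVW^2,\\
(gWW')'&=gW'^2-gVW^2,\\
(gW^2W')'&=2gWW'^2-gVW^3.
\end{align*}
Let $\Phi=g\,[\,rW'^2+rVW^2+(\gamma+mW)WW'\,]$. Substituting $\theta=m-mW+2\lambda X$, we find
\[
\Phi'=pm\,gVW^3-2\lambda G,\qquad G:=gX\bigl[(p+1)VW^2-2W'^2\bigr].
\]
Here $\Phi(0)=\Phi(b)=0$ and $\Phi(\rho)=\rho g(\rho)W'(\rho)^2$. By \eqref{WX} again,
\begin{align*}
G&=g(pVX-1)W^2+\bigl(g(X'W^2-2XWW')\bigr)'\\
&=g\bigl[(p-1)XW'^2+(p+1)X'WW'\bigr]-(p+1)(gXWW')'.
\end{align*}
The first form gives $\int_0^\rho G\,dr=Q_1$, and the second gives $\int_\rho^bG\,dr=Q_2$.
\end{proof}

For $N=3$ we compare $Q_1$ and $Q_2$ with $\Lambda:=\rho^3g(\rho)W'(\rho)^2>0$.

\begin{lemma}\label{Q1}
If $N=3$, then $Q_1\ge-\Lambda/3$.
\end{lemma}

\begin{proof}
The function $\psi=ruW$ satisfies $\psi''+q\psi=0$ and $\psi(0)=\psi(\rho)=0$, where $q=f'(u)$ is positive and decreasing. Let $\sigma$ be the largest critical point of $\psi$ in $(0,\rho)$. Then $|\psi|$ is concave on $[\sigma,\rho]$, so
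\begin{equation}\label{cone}
|\psi(r)|\le|\psi'(\rho)|(\rho-r)
\end{equation}
on that interval. The Sonin function $\psi^2+\psi'^2/q$ is nondecreasing, so $|\psi|\le|\psi(\sigma)|$ on $[0,\sigma]$. Hence \eqref{cone} holds on $[0,\rho]$. Since $X\ge0$,
\[
-Q_1\le\int_0^\rho\psi^2dr\le\frac{\rho^3}3\psi'(\rho)^2=\frac\Lambda3.\qedhere
\]
\end{proof}

\begin{lemma}\label{Q2}
If $N=3$ and $\theta\ge m$ on $(\rho,b)$, then $Q_2>\Lambda/3$.
\end{lemma}

\begin{proof}
Here $\gamma=1-2m\in(0,1)$, $\kappa=3+3\gamma/5$ and $\delta=(2-m)/5$. We use the variable $t=\log(r/\rho)\in[0,T)$, where $T=\log(b/\rho)$, and put
\[
\varphi=\frac{W}{\rho W'(\rho)},\qquad P=\frac{gW'}{g(\rho)W'(\rho)}.
\]
By Lemma \ref{Xbound},
\[
Q_2\ge\frac{2-m}{15m}\Lambda J,\qquad
J:=\int_0^Te^{2t}P\,\bigl[\dot\varphi+2(1+m)\varphi\bigr]dt.
\]
So it suffices to prove
\begin{equation}\label{goal}
J>\frac{5m}{2-m}=\frac54(1-\gamma)+\frac{5(1-\gamma)^2}{4(3+\gamma)}.
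\end{equation}

We first reduce to constant coefficients. We have
\[
\ddot\varphi+(1-2\theta)\dot\varphi+K\varphi=0,\quad\varphi(0)=0,\quad\dot\varphi(0)=1,
\]
where $1-2\theta\le\gamma$ and $K\le\kappa$. Let $\varphi_0$ solve $\ddot\varphi_0+\gamma\dot\varphi_0+\kappa\varphi_0=0$ with the same initial values. Let $\tau$ be the first positive zero of $\dot\varphi_0$, and put $P_0=e^{\gamma t}\dot\varphi_0$. The quotients $R=\varphi/\dot\varphi\ge0$ and $R_0=\varphi_0/\dot\varphi_0$ satisfy
\[
\dot R\le1+\gamma R+\kappa R^2,\qquad \dot R_0=1+\gamma R_0+\kappa R_0^2.
\]
Thus $R\le R_0$ for $t<\min\{\tau,T\}$. Since $\dot P/P=-KR$ and $\dot P_0/P_0=-\kappa R_0$, we get $P\ge P_0$ there. As $P\to0$ at $T$, this forces $\tau\le T$. Moreover $P/\dot\varphi=\exp\int_0^t(1-2\theta)\le e^{\gamma t}$, so $\dot\varphi\ge\dot\varphi_0$ and $\varphi\ge\varphi_0$ on $[0,\tau)$. Therefore $J\ge A_1+2(1+m)A_2$, where
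\[
(A_1,A_2,A_3)=\int_0^\tau e^{(2+\gamma)t}\,(\dot\varphi_0^2,\ \varphi_0\dot\varphi_0,\ \kappa\varphi_0^2)\,dt.
\]

Next we compute these integrals in terms of $D=e^{2\tau}-1$. We use the identity $e^{\gamma t}(\dot\varphi_0^2+\gamma\varphi_0\dot\varphi_0+\kappa\varphi_0^2)\equiv1$, and we integrate the derivatives of $e^{(2+\gamma)t}\varphi_0\dot\varphi_0$ and $\kappa e^{(2+\gamma)t}\varphi_0^2$. This gives
\begin{gather*}
A_1+\gamma A_2+A_3=D/2,\qquad A_1+2A_2-A_3=0,\\
2\kappa A_2+(2+\gamma)A_3=D+1.
\end{gather*}
Solving this system, we obtain
\[
J\ge\frac D4+\Bigl(2-\frac32\gamma\Bigr)A_2,\qquad
A_2=\frac{4+(2-\gamma)D}{8+8\kappa-2\gamma^2}.
\]

It remains to estimate $D$. We have $2\sqrt\kappa\le2\sqrt3(1+\gamma/10)$, and so $2\sqrt\kappa+\gamma\le2\sqrt3(1+2\gamma/5)$. Together with $2\sqrt\kappa\,s\le1+\kappa s^2$, this gives
\[
2\tau=\int_0^\infty\frac{2\,ds}{1+\gamma s+\kappa s^2}
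\ge\frac{2\pi}{2\sqrt\kappa+\gamma}
\ge\frac{\pi}{\sqrt3}\Bigl(1-\frac{2\gamma}5\Bigr)
\ge\frac95-\frac{18}{25}\gamma.
\]
Since $e^{9/5}>6$, it follows that $D\ge6(1-\frac{18}{25}\gamma)-1\ge5(1-\gamma)$. Since $8+8\kappa<37$, we then have $A_2\ge9(1-\gamma)/37$. Consequently
\[
J\ge\frac54(1-\gamma)+\frac{18}{37}(1-\gamma)^2.
\]
This implies \eqref{goal}, because $18/37>5/12$.
\end{proof}

\begin{lemma}\label{largep}
For each $N\ge4$ there is $p_N>5$ such that $Q_1\ge0$ whenever $p\ge p_N$.
\end{lemma}

\begin{proof}
Let $p\ge4N+1$. In this proof $c$ and $C$ are positive constants depending only on $N$. Put $\xi=(p-1)\theta$ and $r_1=\sqrt{2N/((p-1)\lambda)}$. By \eqref{sys} and \eqref{low},
\[
\dot\xi=-(N-2-\theta)\xi+K+2N\frac{r^2}{r_1^2},\quad
\dot K=(2-\xi)K,\quad \xi\ge\frac{2r^2}{r_1^2}.
\]
Since $K<2N$, we have $\dot\xi<0$ at any $r\le r_1$ where $\xi=4N$. Hence $r_1<b$, and $\xi<4N$ and $\theta<1$ on $[0,r_1]$.

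For $r\le r_1/(2\sqrt N)$, the function $F=\log K-\xi$ satisfies $\dot F\ge3/2-K$, which is positive when $F\le-4N$. So $F(r)\ge\min\{F(s),-4N\}$ for $s\le r$ in this range. On the rest of $(0,r_1]$ we use $\dot K\ge-4NK$. We conclude that
\begin{equation}\label{K1}
K(r)\ge c\min\{K(s),1\},\qquad0<s\le r\le r_1.
\end{equation}

Suppose that $\rho\ge r_1$. For $r\ge\rho$, the lower bound on $\xi$ gives $V(r)\le V(\rho)e^{1-r^2/\rho^2}$. Also $|W(r)|\le g(\rho)|W'(\rho)|\int_\rho^rds/g$. Inserting this into \eqref{flux} at $\rho$, and using $g(r)/g(s)\le(r/s)^{N-1}$, we get
\[
1\le\int_\rho^bV(r)\int_\rho^r\frac{g(r)}{g(s)}\,ds\,dr
\le K(\rho)\int_1^\infty t^{N-1}e^{1-t^2}dt.
\]
As $K$ is nonincreasing for $r\ge r_1$, this shows that
\begin{equation}\label{K2}
K\ge c\ \text{ on }[r_1,\rho]\quad\text{if }\rho\ge r_1.
\end{equation}

Now let $r_0=\min\{r_1,V(0)^{-1/2}\}$. On $[0,r_0]$ the function $g$ increases, so $0\le-W'\le V(0)r$ as long as $W>0$. Hence $1/2\le W\le1$ on $[0,r_0]$, and $\rho>r_0$. We claim that $K(r_0)\ge c$. If $r_0=r_1$, this is \eqref{K2}. Otherwise $\dot\xi\le(2N+1)r^2/r_0^2$ on $(0,r_0]$, and
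\[
K(r_0)=\frac{V(r_0)}{V(0)}=\exp\Bigl(-\int_0^{r_0}\frac\xi r\,dr\Bigr)\ge c.
\]
By \eqref{K1}, \eqref{K2} and the monotonicity of $V$, we have $K\ge c$ on $[r_0/2,\rho]$. Lemma \ref{Xbound} then gives $VX\ge c$ there. Therefore
\[
\int_0^\rho gW^2dr\le5\int_{r_0/2}^\rho gW^2dr\le C\int_0^\rho gVXW^2dr,
\]
and we may take $p_N=\max\{C,4N+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
We must show that $\int_0^bgVW^3dr>0$. For $N\ge4$ this follows from \eqref{id2}, Lemma \ref{largep} and $Q_2>0$.

Let $N=3$. If $\theta\ge m$ on $(\rho,b)$, it follows from \eqref{id2} and Lemmas \ref{Q1} and \ref{Q2}. Otherwise $\theta(\bar r)<m$ for some $\bar r\in(\rho,b)$. Then \eqref{X} and $X>0$ give $W(\bar r)>0$, so $W>0$ on $(\rho,b)$. By \eqref{low}, $\lambda\rho^2<3m<3/2$. Hence \eqref{id1} and Lemma \ref{Q1} yield
\[
pm\int_0^bgVW^3dr>pm\int_0^\rho gVW^3dr\ge\Lambda\Bigl(\frac1{\rho^2}-\frac{2\lambda}3\Bigr)>0.\qedhere
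\]
\end{proof}

\section{Proof of Theorem \ref{ball}}

Since $f\in C^2$, we have $z\in C^2(0,\infty)$. Let $i(\alpha)$ be the number of zeros of $u_\alpha(\cdot;\alpha)$ in $(0,z(\alpha))$. These zeros are simple, $u_\alpha(0;\alpha)=1$, and
\begin{equation}\label{zprime}
u_\alpha(z(\alpha);\alpha)=|u'(z(\alpha);\alpha)|\,z'(\alpha).
\end{equation}
Thus, on the set $\{z'\ne0\}$, the function $i$ is locally constant and $z'$ has the sign $(-1)^i$.

\begin{lemma}\label{fold}
Let $z'(\bar\alpha)=0$ and $i(\bar\alpha)=k$. Then both $z''(\bar\alpha)$ and $u_\alpha'(z(\bar\alpha);\bar\alpha)$ are nonzero and have the sign $(-1)^{k+1}$. Near $\bar\alpha$, we have $i=k$ on the left and $i=k+1$ on the right.
\end{lemma}

\begin{proof}
Let $b=z(\bar\alpha)$. It is the $(k+1)$-st zero of $u_\alpha$, which gives the sign of $u_\alpha'(b)$. Differentiating \eqref{zprime}, we get $u_{\alpha\alpha}(b)=|u'(b)|z''(\bar\alpha)$. Since $(\Delta+f'(u))u_{\alpha\alpha}=-f''(u)u_\alpha^2$, Green's formula yields
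\[
b^{N-1}|u'(b)|\,u_\alpha'(b)\,z''(\bar\alpha)=p(p-1)\int_0^br^{N-1}u^{p-2}u_\alpha^3\,dr.
\]
The right-hand side is positive by Theorem \ref{cubic}, which gives the sign of $z''(\bar\alpha)$. For $\alpha$ near $\bar\alpha$ we have $i(\alpha)\in\{k,k+1\}$, and the sign of $z'(\alpha)$ decides between the two values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
The critical points of $z$ are isolated by Lemma \ref{fold}, and they do not accumulate at $0$ by Lemma A.1. There are infinitely many of them, by Theorem A and Rolle's theorem. So they form a sequence $\alpha_k\uparrow\infty$, and $b_k\to r_*$. Lemmas A.1 and \ref{fold} show that $i=k$ on $(\alpha_{k-1},\alpha_k]$, and that $(-1)^{k+1}z''(\alpha_k)>0$. The statements on the Morse index and on degeneracy follow from Lemma A.2.

It remains to order the $b_k$. Put $\sigma(\alpha)=-u'(z(\alpha);\alpha)$. The curve $\alpha\mapsto(z(\alpha),\sigma(\alpha))$ has no self-intersection, because a solution is determined by its Cauchy data at its first zero. Its part with $\alpha_{k-1}\le\alpha\le\alpha_k$ and $\alpha>0$ is the graph of a continuous function $\sigma_k(b)$. The graphs of $\sigma_k$ and $\sigma_{k+1}$ lie on the same side of $b=b_k$ and meet only at $b=b_k$. By Lemma \ref{fold}, $\sigma'(\alpha_k)=-u_\alpha'(b_k;\alpha_k)$ has the sign $(-1)^k$. Hence
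\begin{equation}\label{order}
(-1)^k\bigl(\sigma_{k+1}(b)-\sigma_k(b)\bigr)>0
\end{equation}
for every $b\ne b_k$ at which both functions are defined.

We show by induction that $b_{k+1}$ lies strictly between $b_{k-1}$ and $b_k$. For $k=1$ this holds since $b_1<b_2$ and $z<b_0$. Suppose that it holds for $k$ and fails for $k+1$. Then $\sigma_k$, $\sigma_{k+1}$ and $\sigma_{k+2}$ are all defined on the closed interval with end points $b_k$ and $b_{k+1}$. By \eqref{order}, the function $(-1)^k(\sigma_{k+2}-\sigma_k)$ is positive at $b_{k+1}$, where $\sigma_{k+2}=\sigma_{k+1}$. It is negative at $b_k$, where $\sigma_k=\sigma_{k+1}$. So the curve intersects itself, which is impossible.

Thus $b_{2j-1}$ increases strictly and $b_{2j}$ decreases strictly, and both tend to $r_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The function $z$ maps $(\alpha_{k-1},\alpha_k]$ bijectively onto the interval $I_k$ with end points $b_{k-1}$ (excluded) and $b_k$ (included). So \eqref{B} has exactly one positive solution of Morse index $k$ if $b\in I_k$, and none otherwise. By Theorem \ref{ball}, $I_1=[b_1,b_0)\supset I_2\supset\cdots$ and $\bigcap_kI_k=\{r_*\}$. The set described in (ii) is $I_k\setminus I_{k+1}$, and $r_*$ is not a critical value of $z$.
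\end{proof}

\section{Proof of Theorem \ref{annulus}}

As in \cite{NN,STW}, we shoot from the outer boundary. In the variable $s=r^{2-N}$ the equation becomes
\begin{equation}\label{EF}
y''+h(s)f(y)=0,\qquad h(s)=\frac{s^{-\nu}}{(N-2)^2},\quad\nu=\frac{2(N-1)}{N-2}.
\end{equation}
By \eqref{H}, $2<\nu\le4<p-1$. We put $\mu=(p+1-\nu)/(p-1)\in(1/2,1)$.

Let $s_0=b^{2-N}$, and let $y(s;\beta)$ solve \eqref{EF} with $y(s_0)=0$ and $y'(s_0)=\beta$. For $\beta>0$, let $\zeta(\beta)\in(s_0,\infty]$ be its next zero. The function $\zeta$ is $C^1$ on the open set where it is finite. Positive solutions of \eqref{A} correspond to the roots of $\zeta(\beta)=a^{2-N}$.

\begin{lemma}\label{zeta}
There are exactly $n$ values $0<\beta_1<\dots<\beta_n$ at which $\zeta=\infty$, and they correspond to the positive solutions of \eqref{B}. With $\beta_0=0$, we have $\zeta(\beta)\to\infty$ as $\beta\to\beta_j$ for $0\le j\le n$. Moreover, $\zeta$ is bounded for large $\beta$.
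\end{lemma}

\begin{proof}
We argue as in \cite[Section 3]{STW}. If $\zeta(\beta)=\infty$, then $y$ is positive and concave, and hence increasing. It is bounded, by Theorem A and $b\ne r_*$. Thus $y'(s)=\int_s^\infty hf(y)$, which means that $u'(r)=O(r)$ in the original variable. So $y$ comes from a positive solution of \eqref{B}. The converse is clear.

The limits follow from continuous dependence. For $j=0$, note that $y/\beta$ converges to a nontrivial solution of $y''+\lambda hy=0$ vanishing at $s_0$. Since $b<b_0$, this solution has no further zero, by Sturm's separation theorem.

Finally, let $\zeta(\beta)>s_0+3$. Sturm's comparison theorem bounds the minimum of $y$ on $[s_0+1,s_0+2]$ independently of $\beta$. By concavity, $y$ is then bounded on $[s_0,s_0+3]$. Hence $y''$ is bounded there, and so is $\beta$.
\end{proof}

\begin{lemma}\label{mono}
Let $0\le j\le n$. Then $\zeta'(\beta)\ne0$ for all positive $\beta\ne\beta_j$ close to $\beta_j$.
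\end{lemma}

\begin{proof}
{\it Step 1: distance from the regular solutions.}
Let $Y(s;\alpha)=u(s^{-1/(N-2)};\alpha)$ for $\alpha\in\mathbb R$. Then $y(\cdot;\beta_j)=Y(\cdot;\hat\alpha)$ for some $\hat\alpha\ge0$. Put $M=\hat\alpha+1$, and fix $S>s_0$ so large that
\[
Y_\alpha(S;\hat\alpha)>0,\qquad f'(2M)\int_S^\infty sh\,ds\le\frac18.
\]
For $\beta$ near $\beta_j$, define $C^2$ functions $\alpha(\beta)$ and $\eta(\beta)$ by $\alpha(\beta_j)=\hat\alpha$ and
\[
Y(S;\alpha(\beta))=y(S;\beta),\qquad\eta(\beta)=y'(S;\beta)-Y'(S;\alpha(\beta)).
\]
From now on $Y$ and $Y_\alpha$ are evaluated at $\alpha(\beta)$. For positive $\beta$ near $\beta_j$, we have $0<Y\le M$ on $[S,\infty)$, and $Y_\alpha$ is uniformly bounded there. Also
\begin{equation}\label{etaprime}
\eta'(\beta)=\frac{(y_\beta'Y_\alpha-y_\beta Y_\alpha')(S)}{Y_\alpha(S)}.
\end{equation}

The order of the zero of $\eta$ at $\beta_j$ is the order of intersection of the regular curves $\beta\mapsto(y,y')(S;\beta)$ and $\alpha\mapsto(Y,Y')(S;\alpha)$. Transporting both curves to $s_0$ by the flow of \eqref{EF}, we see that it equals the order of the zero of $\alpha\mapsto u(b;\alpha)$ at $\hat\alpha$. For $j\ge1$ this is one or two, by Theorem \ref{ball}. For $j=0$, the Wronskian in \eqref{etaprime} is independent of $s$ at $\beta=0$. So $\eta'(0)=u_\alpha(b;0)/Y_\alpha(S;0)$, which is positive because $b<b_0$. In all cases $\eta\ne0$ in a punctured neighborhood of $\beta_j$, and
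\begin{equation}\label{ratio}
|\eta'/\eta|\to\infty\quad\text{as }\beta\to\beta_j.
\end{equation}

Suppose that $\zeta'(\beta)=0$ along a sequence $\beta\to\beta_j$. We may assume that $\eta$ has a fixed sign along it, and we pass to subsequences freely. We will prove $|\eta'|\le C|\eta|$, where $C$ denotes constants independent of $\beta$. Put $c=\zeta(\beta)$ and $\ell=|\eta|^{-1/\mu}$. Then $c\to\infty$, $|\eta|\ell\to\infty$ and $|\eta|^{p-1}\ell^{p+1-\nu}=1$.

{\it Step 2: estimates of $y$.}
We claim that $d=y-Y$ satisfies
\begin{equation}\label{est}
|d(s)|\le C|\eta|s\ \text{ on }[S,c],\qquad\frac1{C|\eta|}\le c\le C\ell.
\end{equation}
Since $f'(M+t)\le f'(2M)+p(2t)^{p-1}$ for $t\ge0$, there is a fixed $\varepsilon_0>0$ such that
\begin{equation}\label{small}
\int_S^{\varepsilon_0\ell}sh(s)f'(M+|\eta|s)\,ds\le\frac14.
\end{equation}
We have $d(S)=0$, $d'(S)=\eta$ and $d''+\tilde qd=0$, where $0\le\tilde q\le hf'(M+|d|)$. As long as $d/\eta$ is positive, it is concave and hence at most $s$. So \eqref{small} gives
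\begin{equation}\label{slope}
3/4\le d'/\eta\le1\quad\text{on }[S,\varepsilon_0\ell].
\end{equation}

Let $\eta<0$. Then $j\ge1$ and $\hat\alpha>0$. By \eqref{slope}, $c\le S+2M/|\eta|\le\varepsilon_0\ell$ and $\hat\alpha/2\le Y(c)=|d(c)|\le|\eta|c$. This proves \eqref{est}.

Let $\eta>0$. Then $c>\varepsilon_0\ell$, and $\tilde y(t)=y(\ell t)/(\eta\ell)$ solves
\[
\tilde y''+h(t)\bigl(\lambda\ell^{2-\nu}\tilde y+|\tilde y|^{p-1}\tilde y\bigr)=0.
\]
By \eqref{slope} and continuous dependence, $\tilde y$ converges in $C^1_{loc}(0,\infty)$ to a solution $y_\infty$ of $y''+h|y|^{p-1}y=0$ with $3t/4\le y_\infty\le t$ on $(0,\varepsilon_0]$. By Lemma A.3, $y_\infty$ has a first positive zero $t_0$. Thus $c/\ell\to t_0$, and $|d|\le C\eta\ell$ on $[\varepsilon_0\ell,c]$. Again \eqref{est} follows.

{\it Step 3: the Wronskian.}
Since $\zeta'(\beta)=0$, we have $y_\beta(c)=0$. Let $\psi$ be the multiple of $y_\beta$ with $\psi'(c)=-1/c$, and put $q=hf'(y)$. If $L$ is the tangent line to $\psi$ at a point $s_1\le c$, then
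\begin{equation}\label{volterra}
\psi(s)=L(s)-\int_s^{s_1}(t-s)q(t)\psi(t)\,dt.
\end{equation}
By \eqref{est}, $\int_S^csq\,ds\le C$. Taking $s_1=c$, so that $L=1-s/c$, we get $|\psi|\le C$ on $[S,c]$ from Gronwall's inequality. Integrating $(\psi'Y_\alpha-\psi Y_\alpha')'$ over $[S,c]$, and using \eqref{est} and $2<\nu<p$, we obtain
\begin{align}
|\psi'Y_\alpha-\psi Y_\alpha'|(S)
&\le\frac Cc+C\int_S^ch\,|f'(y)-f'(Y)|\,ds\nonumber\\
&\le C|\eta|+C\int_S^cs^{-\nu}\bigl(|\eta|s+(|\eta|s)^{p-1}\bigr)ds\label{wron}\\
&\le C|\eta|+C/\ell\le C|\eta|.\nonumber
\end{align}

{\it Step 4: $\psi(S)$ stays away from zero.}
If $s_1\le\min\{c,\varepsilon_0\ell\}$, then $\int_S^{s_1}sq\,ds\le1/4$ by \eqref{small} and \eqref{slope}. In that case \eqref{volterra} gives
\begin{equation}\label{tangent}
|\psi(S)-L(S)|\le\frac13\max_{[S,s_1]}|L|.
\end{equation}
For $\eta<0$ we take $s_1=c$, and get $\psi(S)\ge\frac23(1-S/c)$.

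For $\eta>0$, the functions $\psi(\ell t)$ converge in $C^1_{loc}(0,\infty)$ to a nontrivial solution $\psi_\infty$ of $\psi''+ph|y_\infty|^{p-1}\psi=0$ with $\psi_\infty(t_0)=0$. The coefficient is $O(t^{p-1-\nu})$ as $t\to0$, so this equation is regular at $t=0$. By scaling invariance, $ty_\infty'-(1-\mu)y_\infty$ is another solution. It vanishes at $0$ but not at $t_0$, and therefore $\psi_\infty(0)\ne0$. Take $s_1=\varepsilon\ell$ with a small fixed $\varepsilon>0$. Then $|L-\psi_\infty(0)|\le|\psi_\infty(0)|/4$ on $[S,s_1]$ far enough along the sequence. So \eqref{tangent} yields $|\psi(S)|\ge|\psi_\infty(0)|/3$.

In both cases $y_\beta=(y_\beta(S)/\psi(S))\psi$ is a bounded multiple of $\psi$. Now \eqref{etaprime} and \eqref{wron} give $|\eta'|\le C|\eta|$, contrary to \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{annulus}]
By Lemmas \ref{zeta} and \ref{mono}, there are $2n+1$ disjoint open intervals on which $\zeta$ is strictly monotone and tends to $\infty$ at one end. One lies to the right of $0$, and one lies on each side of each of $\beta_1,\dots,\beta_n$. On the rest of $(0,\infty)\setminus\{\beta_1,\dots,\beta_n\}$ the function $\zeta$ is bounded. Hence $\zeta(\beta)=a^{2-N}$ has exactly $2n+1$ roots for all small $a>0$.
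\end{proof}

\bigskip

\begin{center}{\sc Appendix}\end{center}

\medskip

\noindent{\bf Lemma A.1.}
{\it We have $z(\alpha)<b_0$ for all $\alpha>0$, and $z(\alpha)\to b_0$ as $\alpha\to0$. For small $\alpha$, we have $i(\alpha)=1$ and $z'(\alpha)\ne0$.}

\begin{proof}
The function $\phi=u_\alpha(\cdot;0)$ solves $\Delta\phi+\lambda\phi=0$, and its first zero $b_0$ is simple. Since $\lambda<f(u)/u<f'(u)$ for $u>0$, Sturm's comparison theorem gives $z(\alpha)<b_0$ and $i(\alpha)\ge1$. As $\alpha\to0$, both $u/\alpha$ and $u_\alpha$ converge to $\phi$ in $C^1_{loc}[0,\infty)$. So $z(\alpha)\to b_0$, and $u_\alpha$ has at most one zero in $(0,z(\alpha)]$ for small $\alpha$. Now use \eqref{zprime}.
\end{proof}

\noindent{\bf Lemma A.2.}
{\it The Morse index of $u(\cdot;\alpha)$ in $H^1_0(B(z(\alpha)))$ is $i(\alpha)$. This solution is degenerate if and only if $z'(\alpha)=0$.}

\begin{proof}
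Among radial functions this follows from Sturm's oscillation theorem and \eqref{zprime}. For the other modes we follow Lin and Ni \cite{LN}. Let $b=z(\alpha)$, and let $e_1$ be the first Dirichlet eigenvalue of $-\Delta-f'(u)$ on spherical harmonics of degree one, with radial profile $\psi>0$. The function $-u'>0$ solves the same radial equation with eigenvalue zero. Hence
\[
e_1\int_0^br^{N-1}\psi\,(-u')\,dr=b^{N-1}\psi'(b)u'(b)>0.
\]
So all eigenvalues of degree at least one are positive.
\end{proof}

\noindent{\bf Lemma A.3.}
{\it Let $h$ and $p$ be as in Section 4. If $y''+h|y|^{p-1}y=0$ on $(0,\infty)$ and $0<y(t)\le t$ for small $t$, then $y$ has a positive zero.}

\begin{proof}
Suppose that $y>0$ on $(0,\infty)$. The Pohozaev function $H=ty'^2-yy'+\frac2{p+1}thy^{p+1}$ satisfies $H(0^+)=0$ and
\[
H'=\Bigl(1-\frac{2(\nu-1)}{p+1}\Bigr)hy^{p+1}>0.
\]
By concavity, $0\le ty'\le y$. Also $y'(t)\ge\int_t^\infty hy^p\ge th(t)y(t)^p/(\nu-1)$. Thus $y\le Ct^{1-\mu}$, and $H\le Cy^2/t\le Ct^{1-2\mu}\to0$ as $t\to\infty$. This is impossible, since $H$ is positive and increasing.
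\end{proof}

\end{document}
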